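\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{Absolute continuity without H\"older regularity:\\
It\^o processes and the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a pathwise criterion for the absolute continuity of the terminal value of a continuous semimartingale. For stochastic differential equations with random, path-dependent coefficients, in any dimension, it identifies the exact threshold: a modulus of continuity $\omega$ for the diffusion coefficient guarantees a density at every time, on the non-degeneracy set, if and only if $\int_0^1\omega^2(r)\dd r/r<\infty$. For the stochastic heat equation, no modulus is needed. If $\sigma$ is continuous, every solution has a density on $\{\sigma\ne0\}$ at every interior space--time point. If $\sigma$ is only measurable and locally bounded, this holds at almost every point.
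\end{abstract}

\section{Introduction}

Fournier and Printems \cite{FP} proved that the time marginals of several one-dimensional processes have a density wherever the diffusion coefficient does not vanish, provided that this coefficient is H\"older continuous with exponent greater than $1/2$. In this paper, we ask how much regularity is really needed when the noise is Gaussian.

Our starting point is a variant of their idea. Instead of making one Euler step, we follow up to the terminal time a Gaussian prediction of the terminal value, whose covariance is deliberately too small. The deficit acts on the averaged density as a heat flow. The entropy dissipated by this flow absorbs the prediction errors, which therefore count only through their squares. The dimension plays no role.

Two questions are left open. We do not treat L\'evy-driven equations, for which we refer to Debussche and Fournier \cite{DF}. Also, at the two end points of the interval, our result on the heat equation requires more than continuity.

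A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:\R_+\to\R_+$ with $\omega(0)=0$. It is \emph{square-Dini} if
\begin{equation}\label{dini}
\int_0^1\frac{\omega^2(r)}{r}\dd r<\infty .
\end{equation}
A random vector $X$ is \emph{absolutely continuous on an event $E$} if $P(E\cap\{X\in\cN\})=0$ for every Lebesgue-null Borel set $\cN$. It has a density on a set $O$ if this holds with $E=\{X\in O\}$. We now describe our results and their relation to earlier work.

\subsection*{Simple Brownian SDEs}

For the scalar equation $\mathrm{d}X_t=\sigma(X_t)\dd B_t+b(X_t)\dd t$, the H\"older assumption of \cite[Theorem 2.1]{FP} can be replaced by continuity, or by less. This follows by localizing classical facts on one-dimensional diffusions. We record it for completeness and claim no novelty. The argument uses the scale function and the speed measure, so it says nothing about the next two problems.

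\subsection*{Brownian SDEs with random coefficients}

Let $\mathrm{d}X_t=\sigma_t\dd B_t+b_t\dd t$ in $\R^d$. We prove that $X_t$ is absolutely continuous on the event where $\sigma_t\sigma_t^*$ is invertible and $\int_0^t|\sigma_t-\sigma_s|^2(t-s)^{-1}\dd s<\infty$. Consequently, \eqref{dini} is sufficient for coefficients which depend on time, on the path and on an auxiliary process, as in \cite[Theorem 3.1]{FP}. Conversely, for \emph{every} modulus violating \eqref{dini}, we construct a uniformly elliptic equation with a singular marginal.

The Besov space method of Debussche and Romito \cite{DR}, developed further by Romito \cite{R}, reaches all positive H\"older exponents. For path-dependent coefficients, the best result known to us is that of Bally and Caramellino \cite{BC}. They allow $\omega(r)=|\log r|^{-\gamma}$ near $0$ with $\gamma>2$, for bounded, uniformly elliptic coefficients, and they obtain a density in $L\log L$. On this scale, we show that the condition for the existence of a density is exactly $\gamma>1/2$.

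More is known for Markovian coefficients $\sigma(t,X_t)$. Fundamental solutions exist under Dini-type conditions, which correspond to $\gamma>1$; see Dong, Kim and Lee \cite{DKL}. Fabes and Kenig \cite{FK} showed that continuity is not enough. Square-Dini conditions are familiar for elliptic measures \cite{FJK}, and parabolic measures were studied by Kr\"oger \cite{K}. We have not been able to consult \cite{K}, and we claim no priority in the Markovian case, to which our counterexample belongs.

Finally, Eldan, Mikulincer and Zhai \cite[Section 2.2]{EMZ} use Girsanov's theorem to bound the entropy of $\int_0^1\sigma_s\dd B_s$ relative to a reference diffusion. For a Brownian reference, their bound involves the integral above with $\sigma_1$ replaced by a deterministic matrix. Here, it is essential that $\sigma_1$ may be random.

\subsection*{Stochastic heat equation}

Consider $\partial_tU=\partial_{xx}U+b(U)+\sigma(U)\dot W$ on $[0,1]$, with Neumann conditions and locally bounded Borel coefficients. We prove that if $\sigma$ is \emph{merely continuous}, then for any solution, $U(t,x)$ has a density on $\{\sigma\ne0\}$ for all $t>0$ and $x\in(0,1)$. With \emph{no regularity at all}, this holds for almost every $(t,x)$. Previously, a H\"older exponent greater than $1/2$ was required in \cite[Theorem 4.1]{FP}, and the modulus $|\log r|^{-\gamma}$ with $\gamma>2$ in \cite{BC}, where joint laws at several points are also treated.

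One difficulty is that uniqueness in law is not available. For non-degenerate H\"older coefficients, it was proved only recently, by Han \cite{H}. We obtain the little uniqueness that we need by combining scaling with the comparison principle of Cox, Fleischmann and Greven \cite{CFG}. See \cite{JKM,LXY} for other comparison results of this type for SPDEs. We then pass from almost every point to every point through a coupling by change of measure, in the spirit of \cite{Wa,KS,H}. As in Mueller \cite{M}, the two solutions are kept ordered, so that their difference can be estimated in $L^1$.

\medskip

Sections \ref{random} and \ref{heat} rest on the following criterion. All filtrations satisfy the usual conditions. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm and $\lambda_{\min}$ is the least eigenvalue.

\begin{lem}\label{crit}
Let $(M_s)_{s\in[0,1]}$ be a continuous local martingale in $\R^d$, with bracket $A=(\langle M^i,M^j\rangle)_{i,j}$, and let $(D_s)_{s\in[0,1]}$ be a continuous adapted process in $\R^d$. Then $X=M_1+D_1$ is absolutely continuous on the event $E$ where
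\[
\liminf_{h\to0}\frac{\lambda_{\min}(A_1-A_{1-h})}{h}>0
\]
and
\[
\int_0^{1/2}\Big(\frac{|A_1-2A_{1-h}+A_{1-2h}|^2}{h^3}+\frac{|D_1-D_{1-h}|^2}{h^2}\Big)\dd h<\infty .
\]
\end{lem}

The first term of the integral is a one-sided Marcinkiewicz integral; see \cite{Z}. The entropy computation in Step 3 below is standard for Fokker--Planck equations; see \cite{BKRS}.

\begin{proof}
\emph{Step 1.} We first construct differentiable predictions of $A_1$ and $D_1$. For $h\in(0,1/4]$, set
\[
K_{1-h}=\frac1h\int_h^{2h}(2A_{1-u}-A_{1-2u})\dd u,\qquad
L_{1-h}=\frac1h\int_h^{2h}D_{1-u}\dd u .
\]
These processes are adapted and of class $C^1$ on $[3/4,1)$.

Let $p\in\{2,3\}$, let $e$ be continuous with $\int_0^{1/2}|e(u)|^2u^{-p}\dd u<\infty$, and put $\bar e(h)=h^{-1}\int_h^{2h}e(u)\dd u$. Then
\[
|\bar e(h)|^2\le2^ph^{p-1}\int_h^{2h}|e(u)|^2u^{-p}\dd u,\qquad
h\bar e\,'(h)=2e(2h)-e(h)-\bar e(h).
\]
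The first relation gives $\bar e(h)=o(h^{(p-1)/2})$ and $\int_0^{1/4}|\bar e|^2h^{-p}\dd h<\infty$. The second then gives $\int_0^{1/4}|\bar e\,'|^2h^{2-p}\dd h<\infty$. We apply this to $e(u)=2A_{1-u}-A_{1-2u}-A_1$ with $p=3$, and to $e(u)=D_{1-u}-D_1$ with $p=2$. On $E$, we get, as $s\to1$,
\begin{equation}\label{pred}
K_s-A_1=o(1-s),\qquad L_s\to D_1,\qquad
\int_{3/4}^1\Big(\frac{|\dot K_u|^2}{1-u}+|\dot L_u|^2\Big)\dd u<\infty .
\end{equation}

\emph{Step 2.} Fix rational numbers $c\in(0,1)$, $s_0\in[3/4,1)$ and $R>0$. Let $\zeta$ be the first $s\in[s_0,1)$ such that $\lambda_{\min}(K_s-A_s)\le2c(1-s)$ or
\[
|M_s|+|L_s|+|A_s|+|K_s|+\int_{s_0}^s\Big(\frac{|\dot K_u|^2}{1-u}+|\dot L_u|^2\Big)\dd u\ge R,
\]
with $\zeta=1$ if there is none. By \eqref{pred}, the countably many events $\{\zeta=1\}$ cover $E$. It thus suffices to work on $E\cap\{\zeta=1\}$.

For $s\in[s_0,1)$, let
\[
m_s=M_{s\wedge\zeta}+L_{s\wedge\zeta},\qquad
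\Sigma_s=K_{s\wedge\zeta}-A_{s\wedge\zeta}-c(1-s)I .
\]
On $\{\zeta>s_0\}$, we have $|m_s|\le R$ and $c(1-s)I\le\Sigma_s\le RI$. On this event, let $p_s$ be the Gaussian density with mean $m_s$ and covariance $\Sigma_s$. Elsewhere, let $p_s=0$.

The derivative of a Gaussian density $p$ with respect to its covariance, in the direction $S$, is $\frac12\tr(S\nabla^2p)$. Hence the terms in $\mathrm{d}A$ cancel in It\^o's formula, which reads
\[
\mathrm{d}p_s=-\nabla p_s\cdot\mathrm{d}M_{s\wedge\zeta}
+\frac c2\Delta p_s\dd s+\operatorname{div}(w_sp_s)\dd s,
\]
where
\[
w_s(y)=-\one_{\{s<\zeta\}}\big(\tfrac12\dot K_s\Sigma_s^{-1}(y-m_s)+\dot L_s\big).
\]
On each compact subinterval of $[s_0,1)$, the function $p_s$ and its first two derivatives are bounded by $Ce^{-|y|^2/C}$, with $C$ deterministic. Together with the definition of $\zeta$, this justifies the expectations and the integration by parts below. The functions $F_s=\E[p_s]$ and $J_s=\E[w_sp_s]$ satisfy
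\[
\partial_sF_s=\frac c2\Delta F_s+\operatorname{div}J_s .
\]

\emph{Step 3.} Let $\Phi(z)=(1+z)\log(1+z)-z$, so that $\Phi''(z)=1/(1+z)$. By the Cauchy--Schwarz inequality, $|J_s|^2\le F_s\,\E[|w_s|^2p_s]$. Therefore, for a.e.\ $s$,
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}s}\int\Phi(F_s)\dd y
&=-\int\frac{\frac c2|\nabla F_s|^2+\nabla F_s\cdot J_s}{1+F_s}\dd y
\le\frac1{2c}\,\E\int|w_s|^2p_s\dd y\\
&=\frac1{2c}\,\E\Big[\one_{\{s<\zeta\}}\Big(\frac14\tr(\dot K_s\Sigma_s^{-1}\dot K_s)+|\dot L_s|^2\Big)\Big].
\end{align*}
Since $\Sigma_s\ge c(1-s)I$, the integral of the right-hand side over $[s_0,1)$ is at most $R/(2c^2)$. Thus $C_0:=\sup_s\int\Phi(F_s)\dd y<\infty$.

On $E\cap\{\zeta=1\}$, we have $m_s\to X$ and $\Sigma_s\to0$ as $s\to1$. Let $O$ be open and $k>0$. By Fatou's lemma, and since $\Phi(z)/z$ increases,
\[
P(E,\ \zeta=1,\ X\in O)\le\liminf_{s\to1}\int_OF_s\dd y\le k\operatorname{Leb}(O)+\frac{C_0k}{\Phi(k)} .
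\]
A null set is contained in open sets of arbitrarily small measure, and $k/\Phi(k)\to0$ as $k\to\infty$. The result follows.
\end{proof}

Section \ref{simple} deals with simple SDEs, Section \ref{random} with random coefficients and Section \ref{heat} with the heat equation. They can be read in any order.

\section{Simple Brownian SDEs}\label{simple}

Let $\sigma,b:\R\to\R$ be Borel functions, and let $X$ be any continuous adapted solution of
\begin{equation}\label{sde1}
X_t=x+\int_0^t\sigma(X_s)\dd B_s+\int_0^tb(X_s)\dd s .
\end{equation}

\begin{theo}\label{t1}
Let $O$ be an open set on which $\sigma$ does not vanish and $(1+|b|)/\sigma^2$ is locally integrable. Then $X_t$ has a density on $O$ for all $t>0$. In particular, if $\sigma$ is continuous and $b$ is locally bounded, then $X_t$ has a density on $\{\sigma\ne0\}$.
\end{theo}

In general, $O$ cannot be replaced by $\{\sigma\neq0\}$. Indeed, if $\sigma=\one_{\{0\}}$ and $b=1$, then $X_t=t-1$ is a solution, and $X_1=0$.

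\begin{proof}
Let $I$ be an open interval with compact closure in $O$, and let $\cN\subset I$ be null. By continuity of the paths, it suffices to show that for each rational $q\in(0,t)$,
\[
P(X_s\in I\text{ for all }s\in[q,t],\ X_t\in\cN)=0 .
\]
Condition on $\F_q$, with $X_q\in I$. By the Engelbert--Schmidt theory \cite[Section 5.5]{KaS}, the solution of \eqref{sde1} is unique in law up to its exit from $I$. It is a regular diffusion whose speed measure is absolutely continuous. By \cite[Section 4.11]{IM}, this diffusion, killed on leaving $I$, has a transition density with respect to its speed measure. The conditional probability is therefore zero.
\end{proof}

\section{Brownian SDEs with random coefficients}\label{random}

Let $B$ be an $m$-dimensional $(\F_t)$-Brownian motion. Let $(\sigma_t)$ and $(b_t)$ be progressively measurable, with values in $\R^{d\times m}$ and $\R^d$, such that $\int_0^t(|\sigma_s|^2+|b_s|^2)\dd s<\infty$ a.s.\ for all $t$. We consider
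\begin{equation}\label{sde2}
X_t=X_0+\int_0^t\sigma_s\dd B_s+\int_0^tb_s\dd s .
\end{equation}

\begin{theo}\label{t2}
Let $t>0$.

\textup{(i)} The variable $X_t$ is absolutely continuous on the event
\[
\Big\{\det(\sigma_t\sigma_t^*)>0,\quad\int_0^t\frac{|\sigma_t-\sigma_s|^2}{t-s}\dd s<\infty\Big\}.
\]

\textup{(ii)} Let $H$ be a measurable process in a normed space such that, for some $\eta\in(0,1]$, $\E\|H_t-H_s\|^2\le C(t-s)^\eta$ for all $s\le t$. Assume that for some square-Dini modulus $\omega$, a.s., for all $s\le t$,
\begin{equation}\label{mod}
|\sigma_t-\sigma_s|\le\omega\Big(t-s+\sup_{u\in[s,t]}|X_u-X_s|+\|H_t-H_s\|\Big).
\end{equation}
Then $X_t$ is absolutely continuous on $\{\det(\sigma_t\sigma_t^*)>0\}$.
\end{theo}

Part (ii) contains Theorem 3.1 of \cite{FP}. There, $d=m=1$, $\sigma_t=\sigma(X_t)\kappa(t,(X_u)_{u\le t},H_t)$ with $\kappa>0$, and \eqref{mod} holds with $\omega(r)=C(r^\theta+r)$ for some $\theta>0$. The next result shows that \eqref{dini} cannot be weakened.

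\begin{theo}\label{t3}
Let $\omega$ be a modulus which is not square-Dini. There exists $\sigma:\R_+\times\R\to[1/2,2]$ satisfying
\[
|\sigma(t,x)-\sigma(s,y)|\le\omega(|t-s|+|x-y|),
\]
such that $X_t=\int_0^t\sigma(s,X_s)\dd B_s$ has a unique strong solution, and the law of $X_1$ is singular with respect to the Lebesgue measure.
\end{theo}

\begin{proof}[Proof of Theorem \ref{t2}]
We may take $t=1$. In this proof, $C$ denotes a finite random constant.

\emph{Step 1.} We prove (i). Let $A_s=\int_0^s\sigma_u\sigma_u^*\dd u$ and $q(h)=\int_{1-h}^1|\sigma_s-\sigma_1|^2\dd s$. On the event in question, $q(h)=o(h)$ and, by Fubini's theorem, $\int_0^1q(h)h^{-2}\dd h<\infty$. The remainder $\Delta(h)=A_1-A_{1-h}-h\sigma_1\sigma_1^*$ satisfies
\[
|\Delta(h)|\le2|\sigma_1|\sqrt{hq(h)}+q(h)\le C\sqrt{hq(h)} .
\]
Hence $\Delta(h)=o(h)$ and $\int_0^1|\Delta(h)|^2h^{-3}\dd h<\infty$. Since $A_1-2A_{1-h}+A_{1-2h}=2\Delta(h)-\Delta(2h)$, the conditions of Lemma \ref{crit} on $A$ hold. For $D_s=X_0+\int_0^sb_u\dd u$, Hardy's inequality gives $\int_0^1|D_1-D_{1-h}|^2h^{-2}\dd h\le4\int_0^1|b_s|^2\dd s$. Lemma \ref{crit} applies.

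\emph{Step 2.} We prove (ii). The variable
\[
\Theta=\int_0^1\|H_1-H_s\|^2(1-s)^{-1-\eta/2}\dd s
\]
has finite expectation. Since $\omega$ grows at most linearly, $|\sigma_s|\le C(1+\|H_1-H_s\|)$, and so $\int_s^1|\sigma_u|^2\dd u\le C(1-s)$. Each coordinate of the martingale part of $X$ is a time-changed Brownian motion, and $\int_s^1|b_u|\dd u\le C\sqrt{1-s}$. Therefore $\sup_{u\in[s,1]}|X_u-X_s|\le C(1-s)^{1/3}$.

By concavity, $\omega(r)\le\omega(\rho)(1+r/\rho)$ for all $r,\rho>0$. With $\rho=(1-s)^{\eta/4}$, \eqref{mod} yields
\[
\int_0^1\frac{|\sigma_1-\sigma_s|^2}{1-s}\dd s
\le C\int_0^1\frac{\omega^2((1-s)^{\eta/4})}{1-s}\dd s+C\Theta<\infty\quad\text{a.s.}
\]
We conclude by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The construction and the singularity test imitate those for Riesz products \cite[Chapter V]{Z}.

\emph{Step 1.} Fix a non-zero Lipschitz function $\chi:\R\to[0,1]$ supported in $[1,2]$, and let $c_0=\frac18\int\chi(v)e^{-v/2}\dd v$. Choose an integer $q\ge2$ so large that the numbers $\theta_j=\frac12q^{2j}\exp(-q^{2j}/2)$ satisfy $\sum_{j\in\mathbb{Z}\setminus\{0\}}\theta_j\le c_0/2$. For $n\ge1$, put $\lambda_n=q^n$ and $\varepsilon_n=\kappa\,\omega(\lambda_n^{-2})$, with $\kappa>0$ so small that $\varepsilon_1\le1/4$. The sequence $(\varepsilon_n)$ is non-increasing, and $v_N:=\sum_{n\le N}\varepsilon_n^2\to\infty$ because \eqref{dini} fails. Define $\sigma>0$ by
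\[
\sigma^2(s,x)=1+\sum_{n\ge1}\varepsilon_n\,\chi\big(\lambda_n^2(1-s)\big)\cos(\lambda_nx).
\]
The $n$th term vanishes unless $s\in I_n=[1-2\lambda_n^{-2},1-\lambda_n^{-2}]$, and these intervals are disjoint. Thus $|\sigma^2-1|\le1/4$.

Between two points at distance $r$, the $n$th term varies by at most $C\varepsilon_n\min(1,\lambda_n^2r)\le C\kappa\,\omega(r)$, by concavity. At most two terms contribute, so $\sigma$ has the required modulus if $\kappa$ is small. Since $\sigma$ is bounded, is Lipschitz on $[0,s]\times\R$ for each $s<1$, and equals $1$ from time $1$ on, the equation has a unique strong solution.

\emph{Step 2.} For $\lambda>0$ and $u\le v$, It\^o's formula gives
\begin{align}\label{cos}
\cos(\lambda X_v)={}&e^{-\lambda^2(v-u)/2}\cos(\lambda X_u)
-\int_u^v\lambda e^{-\lambda^2(v-s)/2}\sin(\lambda X_s)\dd X_s\notag\\
&-\int_u^v\frac{\lambda^2}2e^{-\lambda^2(v-s)/2}\big(\sigma^2(s,X_s)-1\big)\cos(\lambda X_s)\dd s .
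\end{align}
Take first $\lambda=2\lambda_n$, $u=u_n:=1-4\lambda_n^{-2}$ and $v\in I_n$. We get $|\E[\cos(2\lambda_nX_v)|\F_{u_n}]|\le e^{-4}+1/4\le1/2$, whence
\begin{equation}\label{quarter}
\E[\cos^2(\lambda_nX_v)|\F_{u_n}]\ge1/4 .
\end{equation}
Next, take $\lambda=\lambda_n$, $u=0$ and $v=1$. Then
\[
\cos(\lambda_nX_1)=e^{-\lambda_n^2/2}-M_n-\sum_{k\ge1}\varepsilon_k\xi_{n,k},
\]
where $M_n$ is the stochastic integral in \eqref{cos} and
\[
\xi_{n,k}=\int_{I_k}\frac{\lambda_n^2}2e^{-\lambda_n^2(1-s)/2}\chi\big(\lambda_k^2(1-s)\big)\cos(\lambda_kX_s)\cos(\lambda_nX_s)\dd s .
\]
We have $|\xi_{n,k}|\le\theta_{n-k}$ and, by It\^o's isometry, $|\E[M_nM_k]|\le4q^{-|n-k|}$. Moreover, $\xi_{n,n}$ is $\F_{u_{n+1}}$-measurable, and $\E[\xi_{n,n}|\F_{u_n}]\ge c_0$ by \eqref{quarter}.

\emph{Step 3.} Let $S_N(x)=\sum_{n\le N}\varepsilon_n\cos(\lambda_nx)$. By Step 2, the two variables
\[
\sum_{n\le N}\varepsilon_nM_n,\qquad
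\sum_{n\le N}\varepsilon_n^2\big(\xi_{n,n}-\E[\xi_{n,n}|\F_{u_n}]\big)
\]
have second moments $O(v_N)$. Set $\varepsilon_k=0$ for $k\le0$. For each $j$, we have $\sum_{n\le N}\varepsilon_n\varepsilon_{n-j}\le v_N$, by the Cauchy--Schwarz inequality and monotonicity. Hence the terms with $k\ne n$ contribute at most $c_0v_N/2$ to $S_N(X_1)$. It follows that
\[
P(X_1\in E_N)\to1,\qquad\text{where }E_N=\{x:S_N(x)\le-c_0v_N/4\}.
\]
On the other hand, $\int_0^{2\pi}S_N^2=\pi v_N$, so the periodic set $E_N$ has measure $O(1/v_N)$ in each period. Choose $N_k$ with $\sum_k1/v_{N_k}<\infty$. The set $\limsup_kE_{N_k}$ is Lebesgue-null and contains $X_1$ a.s.
\end{proof}

\section{Stochastic heat equation}\label{heat}

Let $W$ be a space--time white noise on $\R_+\times[0,1]$, let $U_0\in L^\infty([0,1])$, and let $\sigma,b:\R\to\R$ be Borel and locally bounded. We write
\[
\Gamma_t(z)=(4\pi t)^{-1/2}e^{-z^2/4t},\qquad
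G_t(x,y)=\sum_{n\in\mathbb{Z}}\big[\Gamma_t(y-x-2n)+\Gamma_t(y+x-2n)\big],
\]
with $\Gamma_t=0$ for $t\le0$. A \emph{solution} is an adapted field $U$, continuous on $(0,\infty)\times[0,1]$ and a.s.\ bounded on bounded time intervals, such that
\begin{align}\label{she}
U(t,x)={}&\int_0^1G_t(x,y)U_0(y)\dd y+\int_0^t\!\!\int_0^1G_{t-s}(x,y)b(U(s,y))\dd y\dd s\notag\\
&+\int_0^t\!\!\int_0^1G_{t-s}(x,y)\sigma(U(s,y))W(\mathrm{d}s,\mathrm{d}y).
\end{align}
Boundedness of the paths takes the place of the linear growth assumption in \cite{FP}.

\begin{theo}\label{t4}
Let $U$ be any solution of \eqref{she}. Then $U(t,x)$ has a density on $\{\sigma\ne0\}$:

\textup{(i)} for almost every $(t,x)\in(0,\infty)\times[0,1]$, with no further assumption;

\textup{(ii)} for all $t>0$ and $x\in[0,1]$, if $\sigma$ has a square-Dini modulus of continuity;

\textup{(iii)} for all $t>0$ and $x\in(0,1)$, if $\sigma$ is continuous.
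\end{theo}

The exceptional set in (i) cannot be removed, and continuity cannot simply be dropped from (iii). As before, take $\sigma=\one_{\{0\}}$, $b=1$ and $U(t,x)=t-1$. We do not know whether (iii) extends to $x\in\{0,1\}$.

We will use the following standard facts; see \cite{W,S}. Mild solutions solve the equation in the sense of distributions. Equations with predictable, uniformly Lipschitz coefficients have unique solutions, on $[0,1]$ or on $\R$. Equations with bounded continuous coefficients have weak solutions, obtained by tightness from Lipschitz approximations. Finally,
\begin{equation}\label{ker}
\int_0^\infty\!\!\int_\R\big(\Gamma_{t-u}(x-z)-\Gamma_{s-u}(y-z)\big)^2\dd z\dd u\le C\big(|t-s|^{1/2}+|x-y|\big),
\end{equation}
and the same bound holds for $G$ on bounded time intervals. In particular, by localization and Kolmogorov's criterion, $U$ is locally H\"older continuous with exponent $1/5$ on $(0,\infty)\times[0,1]$.

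\begin{proof}[Proof of Theorem \ref{t4}\textup{(i)} and \textup{(ii)}]
\emph{Step 1.} For $\tau\in(0,t]$, set
\[
a_\tau(t,x)=\tau^{-1/2}\int_0^\tau\!\!\int_0^1G_u^2(x,y)\sigma^2(U(t-u,y))\dd y\dd u .
\]
We claim that $U(t,x)$ is absolutely continuous on the event where
\begin{equation}\label{good}
\liminf_{\tau\to0}a_\tau(t,x)>0,\qquad
\int_0^{t/4}|a_\tau(t,x)-a_{4\tau}(t,x)|^2\frac{\mathrm{d}\tau}\tau<\infty .
\end{equation}
For $h\in[0,1]$, put $\tau=th^2$ and restrict the two time integrals in \eqref{she} to $[0,t-\tau]$, keeping the kernel $G_{t-s}$. Call $M_{1-h}$ the resulting stochastic integral and $D_{1-h}$ the sum of the other two terms. Then $U(t,x)=M_1+D_1$ and $|D_1-D_{1-h}|=O(h^2)$. The bracket of $M$ satisfies
\[
A_1-A_{1-h}=h\sqrt t\,a_\tau,\qquad
A_1-2A_{1-h}+A_{1-2h}=2h\sqrt t\,(a_\tau-a_{4\tau}).
\]
The claim follows from Lemma \ref{crit}.

\emph{Step 2.} We prove (i). Fix $T$ and a sample path. Let $g=\sigma^2(U)$ on $(0,T]\times[0,1]$ and $g=0$ elsewhere in $\R^2$. For fixed $x\in(0,1)$, the difference $G_u(x,y)-\Gamma_u(x-y)$ is bounded for $u\le T$ and $y\in[0,1]$. Hence, for $t<T$,
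\[
a_\tau(t,x)=k_\tau*g(t,x)+O(\sqrt\tau),\qquad
k_\tau(u,z):=\tau^{-1/2}\one_{\{0<u<\tau\}}\Gamma_u^2(z).
\]
Since $\Gamma_u^2=(8\pi u)^{-1/2}\Gamma_{u/2}$, the Fourier transform of $k_\tau$ at $(\xi,\eta)$ is $\psi(\tau p)$, where $p=\eta^2/2+i\xi$ and $\psi(p)=\int_0^1(8\pi v)^{-1/2}e^{-vp}\dd v$. For $\operatorname{Re}p\ge0$,
\[
|\psi(p)-\psi(4p)|\le C\min(|p|,|p|^{-1/2}).
\]
For the second bound, split the integral at $v=1/|p|$ and integrate by parts. Thus $\int_0^\infty|\psi(\tau p)-\psi(4\tau p)|^2\dd\tau/\tau$ is bounded in $p$, and Plancherel's theorem gives
\[
\int_{\R^2}\int_0^\infty|k_\tau*g-k_{4\tau}*g|^2\,\frac{\mathrm{d}\tau}\tau\dd t\dd x\le C\|g\|_{L^2}^2<\infty .
\]
The second condition in \eqref{good} therefore holds for a.e.\ $(t,x)$.

Next, $k_\tau\ge c\tau^{-3/2}$ on $(\tau/2,\tau)\times[-\sqrt\tau,\sqrt\tau]$. By Lebesgue's differentiation theorem for parabolic boxes, $\liminf_{\tau\to0}k_\tau*g\ge cg$ a.e. By Fubini's theorem, for a.e.\ $(t,x)$, \eqref{good} holds a.s.\ on $\{\sigma(U(t,x))\ne0\}$. This proves (i).

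The same proof applies to the equation on the whole line with bounded coefficients. One replaces $G$ by $\Gamma$, truncates $g$ to $(0,T]\times[-L,L]$ and considers $|x|<L$.

\emph{Step 3.} We prove (ii). For each $x\in[0,1]$, $\int_0^1G_u^2(x,y)\dd y=G_{2u}(x,x)=c_xu^{-1/2}+O(1)$ with $c_x>0$. Let $u\le\tau$, with $\tau$ small. If $|y-x|>\tau^{1/4}$, then $G_u(x,y)\le C$. Otherwise, $|U(t-u,y)-U(t,x)|\le C\tau^{1/20}$, with $C$ random. Consequently,
\[
a_\tau(t,x)=2c_x\sigma^2(U(t,x))+O\big(\sqrt\tau+\omega(C\tau^{1/20})\big).
\]
By \eqref{dini}, \eqref{good} holds a.s.\ on $\{\sigma(U(t,x))\ne0\}$.
\end{proof}

To prove (iii), we will compare $U$ with a solution on the whole line starting from a constant $\Lambda$. We consider continuous fields of the form
\begin{equation}\label{field}
V(t,x)=\Lambda+\int_0^t\!\!\int_\R\Gamma_{t-s}(x-y)Y(s,y)W(\mathrm{d}s,\mathrm{d}y),
\end{equation}
where $W$ is a white noise on $\R_+\times\R$ and $Y$ is bounded and predictable. Different fields may be defined on different filtered spaces. Let $\mathcal C$ be the cone of smooth functions $F$ of finitely many real variables, with bounded derivatives of every positive order, such that $\partial_i\partial_jF\ge0$ for all $i,j$. The invariance of this cone, used in Step 2 below, is the idea of \cite{CFG}.

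\begin{lem}\label{comp}
Let $\varrho\in C_b^\infty(\R)$ be bounded below by a positive constant, and let $\delta>0$. Let $(V,Y)$ and $(V',Y')$ satisfy \eqref{field} up to time $t$, with
\[
|Y|\le\varrho(V)-\delta,\qquad|Y'|\ge\varrho(V')+\delta .
\]
Then $\E f(V(t,0))\le\E f(V'(t,0))$ for every function $f\in\mathcal C$ of one variable.
\end{lem}

\begin{proof}
\emph{Step 1.} We discretize $V$. For $N\ge2$, let $\varepsilon=t/N$, $t_k=k\varepsilon$ and $h=2\sqrt\varepsilon$. For $i\in\mathbb{Z}$, let $C_i=[ih-h/2,ih+h/2)$ and
\[
M_i(s)=h^{-1}\int_0^s\!\!\int_{C_i}Y\dd W .
\]
These martingales are orthogonal. Let $(\Pi z)_i=(z_{i-1}+2z_i+z_{i+1})/4$. Define $Z=(Z_i)_{i\in\mathbb{Z}}$ by $Z_i(0)=\Lambda$ and
\[
Z(s)=Z(t_k)+M(s)-M(t_k)\ \text{ on }[t_k,t_{k+1}),\qquad Z(t_{k+1})=\Pi Z(t_{k+1}-).
\]
Then $Z_i(t_k)$ is given by \eqref{field} at $(t_k,ih)$, with the kernel replaced by $h^{-1}(\Pi^q)_{ij}$ for $s\in[t_{k-q},t_{k-q+1})$ and $y\in C_j$.

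The local limit theorem gives $\sup_j|(\Pi^q)_{0j}-h\Gamma_{q\varepsilon}(jh)|\le Cq^{-3/2}$. Together with the bounds on the first derivatives of $\Gamma$, it shows that for $q\ge2$ the two kernels differ by at most $C/(hq)$. Both have integral $1$ in $y$. Their squared distance in $L^2(\mathrm{d}s\,\mathrm{d}y)$ is thus at most
\[
Ch+\sum_{q=2}^N\frac{C\varepsilon}{hq}\le Ch\log N,
\]
the first term accounting for $q=1$. By the Burkholder--Davis--Gundy inequality, $\|Z_i(t_k)-V(t_k,ih)\|_{L^p}\le C_p(h\log N)^{1/2}$ for all $p\ge2$.

The oscillation of $Z_i$ on $[t_k,t_{k+1})$ has $L^p$ norm at most $C_ph^{1/2}$. So does that of $V$ on $[t_k,t_{k+1}]\times C_i$, by \eqref{ker} and Kolmogorov's criterion after rescaling. There are $O(h^{-4})$ cells with $k\le N$ and $|i|\le N$. Taking $p>8$, we obtain, as $N\to\infty$,
\begin{equation}\label{unif}
\sup\{|Z_i(s)-V(s,y)|:\ s\le t,\ |i|\le N,\ y\in C_i\}\to0\quad\text{in probability.}
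\end{equation}

\emph{Step 2.} Let $(S_u)$ be the semigroup of the independent diffusions $\mathrm{d}\xi_i=h^{-1/2}\varrho(\xi_i)\dd B_i$. The map $F\mapsto F\circ\Pi$ preserves $\mathcal C$, because $\Pi$ has non-negative entries. Let us check that $S_u$ also does. It preserves smoothness and boundedness of derivatives, since $\varrho\in C_b^\infty$. For $i\ne j$,
\[
\partial_i\partial_jS_uF=\E\big[\partial_i\partial_jF(\xi(u))\,\xi_i'(u)\xi_j'(u)\big]\ge0,
\]
because the derivative $\xi_i'$ of a one-dimensional flow is positive. For $i=j$, only the semigroup $S^i$ of the $i$th coordinate matters, as the others commute with $\partial_i^2$ and preserve positivity. The bounded function $v=\partial_i^2S^i_uF$ solves $\partial_uv=(2h)^{-1}\partial_i^2(\varrho^2v)$. It stays non-negative by the maximum principle.

Set $F_N(z)=f(z_0)$ and $F_k=S_\varepsilon(F_{k+1}\circ\Pi)$. For $s\in[t_k,t_{k+1})$, let $\Psi_s=S_{t_{k+1}-s}(F_{k+1}\circ\Pi)$, and let $\Psi_t=F_N$. These functions belong to $\mathcal C$ and depend only on the coordinates $|i|\le N$. The process $\Psi_s(Z(s))$ does not jump at the times $t_k$. By It\^o's formula, it is a martingale plus the drift
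\begin{equation}\label{drift}
\frac1{2h^2}\sum_{|i|\le N}\partial_i^2\Psi_s(Z(s))\int_{C_i}\big(Y^2(s,y)-\varrho^2(Z_i(s))\big)\dd y\dd s .
\end{equation}

\emph{Step 3.} Let $T_N$ be the first time at which one of the differences in \eqref{unif} exceeds $\delta/(1+\|\varrho'\|_\infty)$. Then $P(T_N\le t)\to0$. Construct $\tilde Z$ in the same way as $Z$, with $Y$ replaced by $0$ after $T_N$. For $\tilde Z$, the drift \eqref{drift} is non-positive at all times, so that
\[
\E f(\tilde Z_0(t))\le F_0(\Lambda,\dots,\Lambda).
\]
By Step 1, $\tilde Z_0(t)$ is bounded in $L^2$ and tends to $V(t,0)$ in probability. Hence $\E f(V(t,0))\le\liminf_NF_0(\Lambda,\dots,\Lambda)$.

For $V'$, we replace $Y'$ by $\sup\varrho$ after the corresponding stopping time. The drift is then non-negative, and $\E f(V'(t,0))\ge\limsup_NF_0(\Lambda,\dots,\Lambda)$.
\end{proof}

Now fix a bounded, uniformly continuous function $\bar\sigma:\R\to\R$ with $\inf\bar\sigma>0$. We call a field \eqref{field} a \emph{$\delta$-solution} if $|Y-\bar\sigma(V)|\le\delta$.

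\begin{lem}\label{stab}
There are probability measures $(\nu_t)_{t>0}$ with the following property. If $V^n$ is a $\delta_n$-solution up to time $t$ and $\delta_n\to0$, then $V^n(t,x)$ converges in law to $\nu_t$, for every $x\in\R$. Moreover, $\nu_t$ has a density for almost every $t$.
\end{lem}

\begin{proof}
Let $V$ be a $0$-solution and let $\nu_t$ be the law of $V(t,0)$. Spatial translates of $\delta$-solutions are $\delta$-solutions, so we may take $x=0$.

For $\lambda>0$, the scaling of white noise shows that $V_\lambda(s,y)=V(\lambda^2s,\lambda y)$ has the form \eqref{field} with $Y=\sqrt\lambda\,\bar\sigma(V_\lambda)$. For $\lambda\ne1$, choose $\varrho\in C_b^\infty$ uniformly close to $\frac12(1+\sqrt\lambda)\bar\sigma$. For large $n$, Lemma \ref{comp} applies to the pair $(V^n,V_\lambda)$ if $\lambda>1$, and to the pair $(V_\lambda,V^n)$ if $\lambda<1$. Thus, for $f\in\mathcal C$ and $t'<t<t''$,
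\[
\int f\dd\nu_{t'}\le\liminf_n\E f(V^n(t,0))\le\limsup_n\E f(V^n(t,0))\le\int f\dd\nu_{t''}.
\]
By \eqref{ker}, both ends tend to $\int f\dd\nu_t$ as $t',t''\to t$. Every function in $C_c^\infty(\R)$ is a difference of two elements of $\mathcal C$, so the convergence in law follows.

Taking $V^n=V$, we see that $V(t,x)$ has law $\nu_t$ for every $x$. The last assertion then follows from Theorem \ref{t4}(i) on the whole line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}\textup{(iii)}]
Fix $t>0$ and $x\in(0,1)$. Let $I=(\alpha,\beta)$ be a bounded interval such that $\sigma$ does not vanish on $[\alpha,\beta]$. Let $J=[x-2r,x+2r]\subset(0,1)$ and $J'=[x-r,x+r]$. The event $\{\sigma(U(t,x))\ne0\}$ is a countable union of events of the form $\{U(t,J)\subset I\}$. By inner regularity, it suffices to prove that
\begin{equation}\label{aim}
P\big(U(t,J)\subset I,\ U(t,x)\in\cN\big)=0
\end{equation}
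for every compact null set $\cN$.

Changing the signs of $\sigma$ and $W$ if necessary, we assume that $\sigma\ge c>0$ on $[\alpha,\beta]$. We use Lemma \ref{stab} with
\[
\bar\sigma(u)=\sigma((u\vee\alpha)\wedge\beta),\qquad\Lambda=\beta+2 .
\]
Enlarging the space, we extend $W$ to $\R_+\times\R$ by an independent white noise. Fix $\tau\in(0,t\wedge1)$ such that $\nu_\tau$ has a density, as well as $R>1$ and $n\ge1\vee(4/c)$. The constants $C$ below do not depend on $\tau$, $R$ or $n$.

\emph{Step 1.} We construct a field which starts above $U$ and is pushed down towards it. Let $t_0=t-\tau$ and
\[
\zeta=t\wedge\inf\{s\ge t_0:U(s,J)\not\subset I\},\qquad w(s,y)=\frac1n+t-s+(y-x)^2 .
\]
Choose a Lipschitz function $\sigma_n$ with $|\sigma_n-\bar\sigma|\le1/n$. Given a stopping time $\theta\in[t_0,\zeta]$, consider on $[t_0,t]\times\R$ the equation
\[
\partial_sV=\partial_{yy}V+H+Y\dot W,\qquad V(t_0,\cdot)=\Lambda .
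\]
Here, on $(t_0,\theta]\times J$,
\[
Y=\sigma(U)+\sigma_n(V\vee U)-\sigma_n(U),\qquad
H=b(U)-\frac{8}{w}\one_{J'}(y)(V-U)_+,
\]
and elsewhere $Y=\sigma_n(V)$ and $H=0$. The coefficients are predictable and Lipschitz in $V$, so there is a unique solution.

We first solve the equation with $\theta=\zeta$. We then let $\theta$ be the minimum of $\zeta$ and the first time $s$ at which
\begin{equation}\label{stop}
\min_{\partial J}V(s,\cdot)\le\Lambda-1,\quad\text{or}\quad
\max_JV(s,\cdot)\ge\Lambda+1,\quad\text{or}\quad
\int_{t_0}^s\!\int_\R H^2\ge R .
\end{equation}
From now on, $V$ is the solution corresponding to this $\theta$. By uniqueness, it agrees with the first solution up to time $\theta$. In particular, $\int_{t_0}^t\int_\R H^2\le R$.

\emph{Step 2.} On $\{\theta>t_0\}$, let $D=V-U$ on $[t_0,\theta]\times J$. We show that $0\le D\le C$. By \eqref{stop}, $D\le\Lambda+1-\alpha$, and $D\ge1$ when $s=t_0$ or $y\in\partial J$. In the interior, in the sense of distributions,
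\begin{equation}\label{diff}
\partial_sD=\partial_{yy}D-\frac8w\one_{J'}D_++\big(\sigma_n(U+D_+)-\sigma_n(U)\big)\dot W .
\end{equation}
Test this equation against a function supported in a rectangle with rational corners. On the event that the rectangle lies in $\{s<\theta,\ D<0\}$, the stochastic integral has zero bracket, so it vanishes a.s. Using countably many test functions, we see that a.s.\ $D$ solves the heat equation in the open set $\{t_0<s<\theta,\ D<0\}$. It is therefore smooth there, and the minimum principle shows that this set is empty.

Consequently, $V\vee U=V$ on $(t_0,\theta]\times J$, where we also have $\sigma(U)=\bar\sigma(U)$. Hence, everywhere,
\begin{equation}\label{close}
|Y-\bar\sigma(V)|\le2/n,\qquad c/2\le Y\le C .
\end{equation}

\emph{Step 3.} The key estimate, which uses no regularity of $\sigma$, is
\begin{equation}\label{key}
\E[\Xi]\le\frac C\tau,\qquad\text{where }\ \Xi=\int_{t_0}^\theta\!\int_{J'}\frac{D}{w^2}\dd y\dd s .
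\end{equation}
Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $J'$ and supported in the interior of $J$. Put $\varphi=\chi/w$. On $J'$,
\[
(\partial_s+\partial_{yy})\varphi-\frac8w\varphi
=-\frac9{w^2}+\frac{8(y-x)^2}{w^3}\le-\frac1{w^2}.
\]
On $J\setminus J'$, we have $w\ge r^2$, so $|(\partial_s+\partial_{yy})\varphi|\le C$. Also, $\varphi(t_0,\cdot)\le1/\tau$. Testing \eqref{diff} against $\varphi$ and using $0\le D\le C$, we get, on $\{\theta>t_0\}$,
\[
0\le\int_JD(\theta,y)\varphi(\theta,y)\dd y
\le\frac C\tau-\Xi+\int_{t_0}^\theta\!\int_J\varphi\,\big(\sigma_n(V)-\sigma_n(U)\big)\dd W .
\]
The stochastic integral has a bounded integrand, so it is centered. Both it and $\Xi$ vanish on $\{\theta=t_0\}$. This proves \eqref{key}.

\emph{Step 4.} We show that
\begin{equation}\label{early}
P(\theta<\zeta)\le\epsilon(\tau)+\frac{C}{\tau R},
\end{equation}
where $\epsilon(\tau)$ does not depend on $n$ or $R$ and tends to $0$ with $\tau$.

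In the mild form of its equation, $V-\Lambda$ is a sum of three terms. The first is the stochastic convolution of $Y$. By \eqref{ker}, \eqref{close} and Kolmogorov's criterion, its supremum norm on $[t_0,t]\times J$ tends to $0$ in probability as $\tau\to0$, uniformly in $n$ and $R$. The second comes from $b(U)$ and is bounded by $C\tau$. The third comes from the damping and is non-positive. Since $w\le3$ on $J'$, its absolute value on $\partial J$ is at most $C\gamma(\tau)\Xi$, where
\[
\gamma(\tau)=\sup\{\Gamma_u(z):u\le\tau,\ |z|\ge r\}=o(\tau).
\]
By \eqref{key} and Markov's inequality, the probability that one of the first two conditions in \eqref{stop} holds at time $\theta$ is thus at most some $\epsilon(\tau)$ as above. Finally, $\iint H^2\le C(1+\Xi)$ because $D^2\le CD$. The third condition therefore has probability at most $C/(\tau R)$.

\emph{Step 5.} For fixed $\tau$ and $R$, we check that, as $n\to\infty$,
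\begin{equation}\label{meet}
\one_{\{\theta=t\}}\big(V(t,x)-U(t,x)\big)\to0\quad\text{in probability.}
\end{equation}
Let $B_n=[t-1/n,t]\times[x-n^{-1/2},x+n^{-1/2}]$. For large $n$, $B_n\subset[t_0,t]\times J'$ and $w\le3/n$ on $B_n$. On $\{\theta=t\}$, the mean of $D$ over $B_n$ is then at most $\frac92n^{-1/2}\Xi$, which tends to $0$ in $L^1$. The mean of $U$ over $B_n$ tends to $U(t,x)$ by continuity. By \eqref{ker}, \eqref{close} and the bound $\iint H^2\le R$,
\[
\E|V(s,y)-V(t,x)|^2\le C(1+R)n^{-1/2}\qquad\text{for }(s,y)\in B_n .
\]
These three facts give \eqref{meet}.

\emph{Step 6.} We remove the drift. Since $\iint(H/Y)^2\le4R/c^2$, the formula
\[
\frac{\mathrm{d}Q_n}{\mathrm{d}P}=\exp\Big(-\iint\frac HY\dd W-\frac12\iint\frac{H^2}{Y^2}\Big)
\]
defines a probability measure, and $\E_{Q_n}[(\mathrm{d}P/\mathrm{d}Q_n)^2]\le e^{4R/c^2}$. By Girsanov's theorem and \eqref{close}, $V(t_0+\cdot,\cdot)$ is a $(2/n)$-solution under $Q_n$. By Lemma \ref{stab}, the law of $V(t,x)$ under $Q_n$ converges to $\nu_\tau$.

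Let $\cN^\eta$ be the closed $\eta$-neighborhood of $\cN$. The Cauchy--Schwarz inequality and the portmanteau theorem give
\[
\limsup_nP\big(V(t,x)\in\cN^\eta\big)\le e^{2R/c^2}\nu_\tau(\cN^\eta)^{1/2}.
\]
Combining this with \eqref{early} and \eqref{meet}, we find
\[
P\big(\zeta=t,\ U(t,x)\in\cN\big)\le\epsilon(\tau)+\frac C{\tau R}+e^{2R/c^2}\nu_\tau(\cN^\eta)^{1/2}.
\]
We let $\eta\to0$, using $\nu_\tau(\cN)=0$, and then $R\to\infty$. The left-hand side is thus at most $\epsilon(\tau)$. Finally, we let $\tau\to0$ along a sequence for which $\nu_\tau$ has a density, which is possible by Lemma \ref{stab}. On $\{U(t,J)\subset I\}$, we have $\zeta=t$ for all small $\tau$. Fatou's lemma yields \eqref{aim}.
\end{proof}

\end{document}
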